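\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Joint moments along the Page curve.\\ Exact correlations between cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the joint statistics of the entanglement of several subsystems of one uniformly random pure state. For any family of nested or disjoint subsystems we obtain all joint power moments, at all positive real exponents, as Mellin transforms of an explicit rational function. This extends the known formulas from a single bipartition to the entire Page curve. We deduce the exact covariance of two entropies, and hence the variance of the mutual information, in all dimensions. We also determine the maximal correlation $\theta$ between the entanglement spectra of two such cuts, and prove that the correlation of their entropies always lies between $\frac79\theta$ and $\theta$.
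\end{abstract}

\tableofcontents

\section{Introduction}

A pure state of many particles can be cut in two in many ways, and each cut has its own entanglement entropy. If the state is random, all these entropies fluctuate together. When one of them lies above its mean, what does this say about the others? How strongly does a combination such as the mutual information fluctuate?

The question is already present in the Page curve \cite{Lubkin,Page}. In Page's model of an evaporating black hole \cite{PageBH}, the radiation is a growing subsystem of one fixed random state. The entropies at different times are therefore dependent, and the curve is a random function. The statistics of a single cut describe this function only one point at a time.

Those one-point statistics are well understood. For subsystem dimensions $m\le n$ and $D=mn$, the mean is given by Page's formula \cite{Page,Foong}, and the variance is \cite{Vivo,Wei}
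\be
\Var S=-\Psi_1(D+1)+\frac{m+n}{D+1}\,\Psi_1(n+1)-\frac{(m-1)(m+2n-1)}{4n^2(D+1)},
\label{eq:var}
\ee
where $\Psi_1$ is the trigamma function. Huang and Wei found a recursion for the cumulants of every order \cite{HuangWei}. Bianchi and Don\`a obtained entropy moments from power moments of the density matrix \cite{BD}. Von Gersdorff \cite{vG} recently reduced all power moments of one cut to finite sums involving a cross ratio, with a derivation valid for integer exponents.

Less is known about several cuts. For disjoint subsystems of given dimensions, there is an algorithm that produces the joint eigenvalue density \cite{CDKW}. Integer moments of several marginals can be written as sums over permutations \cite{DLN,MM,Mirsohi}, but such sums do not give von Neumann entropies. The mean mutual information, studied in \cite{WLB}, needs only Page's formula. We are not aware of an earlier formula in general dimensions for its variance, or for the covariance of the entropies of two different cuts.

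In this work we compute all joint power moments of any family of nested or disjoint subsystems. The result is eq.~(\ref{eq:main}), combined with eq.~(\ref{eq:mellin}). It holds directly for real exponents. Along the Page curve, the cross ratio of \cite{vG} reappears, raised to the ratio of the dimensions of two cuts. We then treat two cuts in detail. We find the exact covariance of their entropies, eq.~(\ref{eq:cov}), and the exact maximal correlation of their spectra, eq.~(\ref{eq:maxcorr}). If the cuts are separated by a system of dimension $b$, the correlation coefficient of the entropies lies between $7/(12b)$ and $1/b$, however large or small the nontrivial systems on either side are.

Our main tool, a difference operator turned into a contour integral, comes from the theory of Macdonald processes \cite{BC} and has been used for products of random matrices \cite{GS,Ahn}. Here we iterate it through partial traces.

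\section{General considerations}

Consider a tensor product of finitely many factors, of total dimension $D$, and a uniformly random unit vector $\psi$ in it. A subsystem $X$ is a nonempty set of factors. We write $m_X$ for its dimension, $n_X=D/m_X$ for that of its complement, $\rho_X$ for the reduced state, and $S_X=-\tr\rho_X\log\rho_X$.

We call a family $X_1,\dots,X_k$ \emph{non-crossing} if any two members are nested or disjoint. Repetitions are allowed. We order the family by decreasing number of factors, so that
\be
i<j\quad\Longrightarrow\quad X_j\subseteq X_i\ \text{ or }\ X_j\cap X_i=\varnothing ,
\label{eq:order}
\ee
and abbreviate $m_i=m_{X_i}$, $\rho_i=\rho_{X_i}$, etc. Complementary subsystems have the same nonzero spectrum. Non-crossing families thus cover any set of points on the Page curve, and also all cuts of a tripartite state. The joint entropy moments follow from the joint power moments,
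\be
\E\prod_{i=1}^k S_i=(-1)^k\,\partial_{\lambda_1}\cdots\partial_{\lambda_k}\,
\E\prod_{i=1}^k\tr\rho_i^{\lambda_i}\;\Big|_{\lambda_1=\dots=\lambda_k=1}.
\label{eq:entmom}
\ee

It is convenient to remove the normalization. Let $\phi$ be a standard complex Gaussian vector and $R=\|\phi\|^2$. Then $\psi=\phi/\sqrt R$ is uniform and independent of $R$, and $\E R^\lambda=(D)_\lambda$, where $(x)_\lambda=\Gamma(x+\lambda)/\Gamma(x)$. Put $W_X=R\rho_X$ and define
\be
\Phi(t_1,\dots,t_k)=\E\prod_{i=1}^k\tr e^{-t_iW_i}.
\ee
The eigenvalues of $W_i$ lie in $[0,R]$, so $\Phi$ is holomorphic for $\operatorname{Re}t_i>-1/k$. For $x\ge0$ and an integer $h>\lambda>0$ one has $\Gamma(h-\lambda)\,x^\lambda=\int_0^\infty t^{h-\lambda-1}(-\partial_t)^he^{-tx}\,dt$. The integrand is nonnegative, so we may exchange it with the average. For all real $0<\lambda_i<h$ this gives
\be
\E\prod_{i=1}^k\tr\rho_i^{\lambda_i}
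=\frac{1}{(D)_{\lambda_1+\dots+\lambda_k}}\int_{\mathbb R_+^k}
\prod_{i=1}^k\frac{t_i^{\,h-\lambda_i-1}\,dt_i}{\Gamma(h-\lambda_i)}\;
\prod_{i=1}^k(-\partial_{t_i})^h\,\Phi(t).
\label{eq:mellin}
\ee
For integer exponents, the integral is just $\prod_i(-\partial_{t_i})^{\lambda_i}\Phi(0)$.

It remains to find $\Phi$. We will use only unitary invariance and the Gaussian integral
\be
\E\,e^{-\phi^\dagger J\phi}=\det(1+J)^{-1},
\label{eq:gauss}
\ee
where the source $J$ is a small Hermitian matrix.

\section{Derivation of the main result}

We insert the traces into eq.~(\ref{eq:gauss}) one at a time. We first explain a single insertion, then two, and then prove the general formula. The $t_i$ and all sources are small in this section.

\subsection{One subsystem}

Let $W=W_X$ and $m=m_X$. Let $Y$ be a weight that is unchanged when a unitary on $X$ is applied to $\phi$, and set $F(s)=\E[Y\exp(-\sum_ps_pW_{pp})]$. We may average the exponential over conjugations of $W$. By the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}, this average is a constant times
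\[
\frac{\det[e^{-s_px_q}]}{\prod_{p<q}(s_p-s_q)(x_p-x_q)},
\]
where the $x_q$ are the eigenvalues of $W$. (Repeated eigenvalues are covered by continuity.) Shifting $s_p\to s_p+t$ in the determinant and summing over $p$ multiplies it by $\sum_qe^{-tx_q}$. Hence
\be
\E\Big[Y\,\tr e^{-tW}\,e^{-\sum_ps_pW_{pp}}\Big]
=\sum_{p=1}^mF(s_1,\dots,s_p+t,\dots,s_m)\prod_{q\ne p}\frac{s_p+t-s_q}{s_p-s_q}.
\label{eq:shift}
\ee
The right hand side is linear in $F$. On a product $F(s)=\prod_pg(s_p)$, the residue theorem turns it into
\be
\prod_{p}g(s_p)\oint\frac{dz}{2\pi\ii\,t}\;\frac{g(z+t)}{g(z)}\prod_{p}\frac{z+t-s_p}{z-s_p}.
\label{eq:step}
\ee
The contour is a circle around all the $s_p$, and $g(z+t)/g(z)$ must be holomorphic in the closed disc. In this form the $s_p$ may coincide.

For $Y=1$, eq.~(\ref{eq:gauss}) gives $g(s)=(1+s)^{-n}$. Setting $s_p=0$, we recover the known one-point function \cite{HT} as
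\be
\Phi(t)=\oint\frac{dz}{2\pi\ii\,t}\,G(z,t),\qquad
G(z,t)=\Big(\frac{z+t}{z}\Big)^{m}\Big(\frac{1+z}{1+z+t}\Big)^{n}.
\ee
Below, $G_i$ stands for $G(z_i,t_i)$ with dimensions $m_i,n_i$.

\subsection{Two subsystems}

The integrand of eq.~(\ref{eq:step}) is again a product over the eigenvalues of the source, so the step can be repeated.

If $X_2\subseteq X_1$, we first insert the trace on $X_1$. We then take the source on $X_1$ to be a source on $X_2$ tensored with the identity. This repeats each of its eigenvalues $m_1/m_2$ times, so the second insertion has
\[
g(s)=(1+s)^{-n_2}\Big(\frac{z_1+t_1-s}{z_1-s}\Big)^{m_1/m_2}.
\]
It produces the integrand $G_1G_2\,\mathcal X_{12}^{m_1/m_2}$, where
\be
\mathcal X_{ij}=\frac{(z_i-z_j)(z_i+t_i-z_j-t_j)}{(z_i+t_i-z_j)(z_i-z_j-t_j)} .
\label{eq:X}
\ee

If $X_1$ and $X_2$ are disjoint, put $b=D/(m_1m_2)$. With a source on each of them, eq.~(\ref{eq:gauss}) equals $\prod_{p,q}(1+s_p+s_q')^{-b}$. Two insertions give
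\be
\Phi=\oint\!\!\oint\frac{dz_1\,dz_2}{(2\pi\ii)^2\,t_1t_2}\,G_1G_2\,\Xi^{\,b},\qquad
\Xi=\frac{(1+z_1+z_2+t_1)(1+z_1+z_2+t_2)}{(1+z_1+z_2)(1+z_1+z_2+t_1+t_2)} .
\label{eq:disjoint}
\ee
The contours are specified next.

\subsection{General case}

Let $X_0$ be the full system, with $m_0=D$. We call $j\ge1$ a \emph{child} of $i$ if $i$ is the largest index below $j$ with $X_j\subseteq X_i$. By eq.~(\ref{eq:order}), the children of a given index are pairwise disjoint subsystems.

We record spectra as formal sums $\sigma=\sum_sc_s[s]$ with integer coefficients, and multiply them by the rule $[s][s']=[s+s']$. The spectrum of $J\otimes1+1\otimes J'$ is then the product of the two spectra. We write $\prod_{s\in\sigma}f(s)$ for $\prod_sf(s)^{c_s}$. Define recursively
\be
\sigma_i=\frac{m_i}{\prod_jm_j}\,\prod_j\big(\sigma_j+[z_j+t_j]-[z_j]\big),
\label{eq:sigma}
\ee
where $j$ runs over the children of $i$. An index without children has $\sigma_i=m_i[0]$. We claim that for every non-crossing family
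\be
\boxed{\;\Phi(t)=\oint\prod_{i=1}^k\frac{dz_i}{2\pi\ii\,t_i}\;
\prod_{s\in\sigma_0}\frac1{1+s}\;\prod_{i=1}^k\prod_{s\in\sigma_i}\frac{z_i+t_i-s}{z_i-s}\;}
\label{eq:main}
\ee
with contours $|z_i|=3^{-i}$.

The proof is an induction on the number $l$ of inserted traces. Let $\mathcal F_l$ be the set of $j>l$ that are children of some $i\le l$. These $X_j$ are pairwise disjoint. Place a small diagonal source $J_j$ on each of them. The induction hypothesis is that
\be
\E\Big[\prod_{i\le l}\tr e^{-t_iW_i}\;\exp\Big(-\sum_{j\in\mathcal F_l}\tr J_jW_j\Big)\Big]
\label{eq:induct}
\ee
is given by eq.~(\ref{eq:main}) with $k$ replaced by $l$, provided that for $j\in\mathcal F_l$ the bracket in eq.~(\ref{eq:sigma}) is replaced by the spectrum of $J_j$. For $l=0$ this is eq.~(\ref{eq:gauss}). For $l=k$ it is the claim.

Take $j=l+1$, which belongs to $\mathcal F_l$. By eq.~(\ref{eq:order}), all factors in eq.~(\ref{eq:induct}) other than $e^{-\tr J_jW_j}$ are invariant under unitaries on $X_j$. Thus eq.~(\ref{eq:shift}) applies. Each $\sigma_i$ is affine in the spectrum $\sum_p[s_p]$ of $J_j$, so the integrand has the form $\text{const}\cdot\prod_pg(s_p)$. We apply eq.~(\ref{eq:step}) under the integral sign, which has two effects:
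\begin{enumerate}
\item The ratio $g(z_j+t_j)/g(z_j)$ adds $[z_j+t_j]-[z_j]$ to the spectrum of $J_j$ in the existing factors.
\item A new factor $\prod_p(z_j+t_j-s_p)/(z_j-s_p)$ appears.
\end{enumerate}
Now choose $J_j$ to be a sum of sources on the children of $j$. Its spectrum is then $\sigma_j$, with the replacement appropriate to $\mathcal F_{l+1}$. This is the hypothesis for $l+1$.

We still have to check the condition on $g$. Up to small terms, every $s$ occurring in $\sigma_i$ is a sum of distinct $z_{i'}$ with $i'>i$, and such a sum has modulus below $3^{-i}/2$. This stays true when $z_j$ ranges over its whole disc. Hence none of the factors $1+s$, $z_i-s$, $z_i+t_i-s$ with $i\le l$ vanishes there. This completes the induction.

The integrals in eq.~(\ref{eq:main}) can be done by residues, in the order $z_k,\dots,z_1$. At each step, the enclosed poles are at integer linear combinations of the $t_i$. Therefore \emph{$\Phi$ is a rational function with rational coefficients}. Since $\Phi$ is holomorphic, the same rational function represents it for all $t_i\geq0$. Eqs.~(\ref{eq:mellin}) and (\ref{eq:entmom}) now give all joint power moments and all joint entropy moments.

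For the Page curve, $X_1\supseteq\dots\supseteq X_k$, the recursion is solved by
$\sigma_i=m_i[0]+\sum_{j>i}\frac{m_i}{m_j}([z_j+t_j]-[z_j])$. The result is then
\be
\Phi(t)=\oint\prod_{i=1}^k\frac{G_i\,dz_i}{2\pi\ii\,t_i}\;\prod_{i<j}\mathcal X_{ij}^{\,m_i/m_j}.
\label{eq:chain}
\ee

\section{Correlations between two cuts}

Split the system into parts A, B, C of dimensions $a,b,c$, and consider the subsystems A and C. Since $S_{\rm C}=S_{\rm AB}$, this also describes the two points A and AB of the Page curve. For $b=1$ the two cuts coincide. For a subsystem with dimensions $(m,n)$, we write
\[
\mu=\min(m,n),\qquad\nu=\max(m,n),\qquad\alpha=\nu-\mu .
\]
Here $(m,n)=(a,bc)$ for A and $(m,n)=(c,ab)$ for C.

\subsection{The covariance}

In eq.~(\ref{eq:disjoint}), introduce
\[
x=\frac{z_1}{1+z_1},\quad y=\frac{z_1+t_1}{1+z_1+t_1},\quad
u=\frac{z_2}{1+z_2},\quad v=\frac{z_2+t_2}{1+z_2+t_2}.
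\]
In these variables
\be
\Xi=\frac{(1-xv)(1-yu)}{(1-xu)(1-yv)}=1+\frac{(x-y)(u-v)}{(1-xu)(1-yv)} .
\ee
Subtracting the product of the means replaces $\Xi^b$ by $\Xi^b-1$. We expand
\be
\frac{\Xi^b-1}{(x-y)(u-v)}=\sum_{l=0}^{b-1}\frac{(1-xv)^l(1-yu)^l}{(1-xu)^{l+1}(1-yv)^{l+1}}
=\sum_{N\ge1}\sum_{r,s=0}^{N-1}K^N_{rs}\,x^ry^{N-1-r}u^sv^{N-1-s},
\label{eq:Kgen}
\ee
which converges uniformly on the contours. By the binomial theorem,
\be
K^N_{rs}=(-1)^{r+s}\sum_{l=0}^{b-1}\sum_{p\ge0}\binom l{r-p}\binom l{s-p}\binom{l+p}l\binom{l+p+N-1-r-s}l .
\label{eq:K}
\ee
For fixed $r,s$, this is a polynomial in $N$ of degree at most $b-1$. It vanishes for $|r-s|\ge b$, and it equals $\delta_{rs}$ for $b=1$.

Since $y-x=t_1/[(1+z_1)(1+z_1+t_1)]$, and similarly for $v-u$, the two integrals now separate. The one over $z_1$ gives
\be
\operatorname*{Res}_{z=0}\ \frac{(1+z)^{n-1-r}\,(z+t)^{m+N-1-r}}{z^{m-r}\,(1+z+t)^{n+N-r}}
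\label{eq:res}
\ee
at $t=t_1$, and the one over $z_2$ is analogous. Only $r<a$ and $s<c$ contribute. Because $|r-s|<b$, we also have $r<bc$ and $s<ab$. Hence $r<\mu_{\rm A}$ and $s<\mu_{\rm C}$.

Appendix~\ref{app:laguerre} shows that the residue (\ref{eq:res}) is the value at $f(\xi)=e^{-t\xi}$ of
\be
f_{N,r}=\frac{(m-r)_N}{(\nu-r)_N}\,\frac{j!}{(j+\alpha)!}\int_0^\infty f(\xi)\,L_j^\alpha(\xi)L_{j+N}^\alpha(\xi)\,\xi^\alpha e^{-\xi}d\xi,\qquad j=\mu-1-r,
\label{eq:fNr}
\ee
where the $L^\alpha_j$ are Laguerre polynomials. It also extends the resulting identity from exponentials to all continuous real $f,g$ on $[0,\infty)$ of polynomial growth:
\be
\Cov\big(\tr f(W_{\rm A}),\tr g(W_{\rm C})\big)=\sum_{N\ge1}\sum_{r,s}K^N_{rs}\,f^{\rm A}_{N,r}\,g^{\rm C}_{N,s}.
\label{eq:covfg}
\ee
Here and below, $0\le r<\min(N,\mu_{\rm A})$ and $0\le s<\min(N,\mu_{\rm C})$. The series converges absolutely. For $f=\xi\log\xi$ and $N\ge2$, the appendix evaluates the coefficients (\ref{eq:fNr}) to
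\be
w_{N,r}=\frac{(m-r)_N}{(\nu-r)_N}\left[\frac{\nu-r}{N(N-1)}-\frac{\mu-1-r}{N(N+1)}\right].
\label{eq:w}
\ee

We now restore the normalization. Let $T_X=\tr W_X\log W_X-\beta_XR$, with $\beta_X$ chosen so that $\Cov(T_X,R)=0$. The function $f=\xi$ has only one nonzero coefficient, $f_{1,0}=-m$. By eq.~(\ref{eq:covfg}), the subtraction therefore removes exactly the $N=1$ coefficient. On the other hand,
\be
T_X=Q-R\,(S_X-\E S_X),\qquad Q=R\log R-\beta R .
\label{eq:T}
\ee
The second term is uncorrelated with every function of $R$. So $\beta$ is fixed by $\Cov(Q,R)=0$ and does not depend on $X$. Differentiating $\E R^\lambda=(D)_\lambda$ gives
\[
\Var Q=\Var(R\log R)-\frac{\Cov(R\log R,R)^2}{D}=D(D+1)\Psi_1(D+1)-D .
\]
Finally, $\Cov(T_{\rm A},T_{\rm C})=\Var Q+D(D+1)\Cov(S_{\rm A},S_{\rm C})$. We conclude that for all $a,b,c$
\be
\boxed{\;\Cov(S_{\rm A},S_{\rm C})=\frac1{D+1}-\Psi_1(D+1)+\frac1{D(D+1)}\sum_{N\ge2}\sum_{r,s}K^N_{rs}\,w^{\rm A}_{N,r}\,w^{\rm C}_{N,s}\;}
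\label{eq:cov}
\ee

\subsection{The maximal correlation}

The terms of eq.~(\ref{eq:cov}) have both signs, so neither the sign nor the size of the sum is evident. We settle both by bounding all correlations between the two spectra at once. From now on $a,c\ge2$.

The spectrum of $\rho_{\rm A}$ is a point of the probability simplex with $\mu_{\rm A}$ entries, and similarly for C. Let $\mathcal C$ be the conditional expectation that maps symmetric functions of the first spectrum to symmetric functions of the second. Its adjoint $\mathcal C^*$ is the conditional expectation in the other direction. The maximal correlation \cite{Renyi} is the norm of $\mathcal C$ on square integrable functions of mean zero.

The spectrum $q$ of $\rho_{\rm C}$, padded with zeros, is that of $\rho_{\rm AB}$. By invariance under $\mathrm U(ab)$,
\be
(\mathcal Cf)(q)=\int_{\mathrm U(ab)}dU\;f\big(\text{spectrum of }\tr_{\rm B}[\,U\operatorname{diag}(q,0)\,U^\dagger]\big).
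\label{eq:cond}
\ee
For fixed $U$, the matrix in this formula is linear in $q$. It is supported in a $q$-independent subspace of dimension at most $\min(a,b\mu_{\rm C})\le\mu_{\rm A}$. We need three properties of $\mathcal C$, which also hold for $\mathcal C^*$ after exchanging A and C.
\begin{enumerate}
\item \emph{$\mathcal C$ maps symmetric polynomials to symmetric polynomials without raising the degree.} Indeed, a symmetric polynomial of the spectrum is a polynomial in the traces of powers.
\item \emph{$\mathcal C$ preserves convexity.} A convex symmetric function of the eigenvalues is a convex function of the Hermitian matrix \cite{Davis}. The integrand of eq.~(\ref{eq:cond}) is therefore convex in $q$.
\item \emph{$\mathcal C$ maps the centered purity to a multiple of the centered purity.} Put $P_X=\tr\rho_X^2$ and $P_X^\circ=P_X-\E P_X$. For any state on AB, the unitary average of $P_{\rm A}$ is symmetric and quadratic in its eigenvalues, and so is affine in its purity. The average equals $1/a$ at purity $1/(ab)$. At purity $1$ it equals Lubkin's value $(a+b)/(ab+1)$ \cite{Lubkin}. These two values fix the slope:
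\be
\mathcal CP^\circ_{\rm A}=\frac{b(a^2-1)}{a^2b^2-1}\,P^\circ_{\rm C},\qquad
\mathcal C^*P^\circ_{\rm C}=\frac{b(c^2-1)}{b^2c^2-1}\,P^\circ_{\rm A}.
\label{eq:slopes}
\ee
\end{enumerate}
Let $\theta^2$ be the product of the two slopes, with $\theta>0$. Then $\mathcal C^*\mathcal CP^\circ_{\rm A}=\theta^2P^\circ_{\rm A}$ and $\Corr(P_{\rm A},P_{\rm C})=\theta$.

By the first property, the self-adjoint operator $\mathcal C^*\mathcal C$ has a complete set of polynomial eigenfunctions. Suppose that one of them, $f$, has mean zero and eigenvalue $\vartheta>\theta^2$. The Hessian of $f$ is bounded on the simplex, so both functions $\kappa P^\circ_{\rm A}\pm f$ are convex for large $\kappa$. Applying $\mathcal C^*\mathcal C/\vartheta$ a total of $l$ times, we find that
\[
\kappa\,(\theta^2/\vartheta)^l\,P^\circ_{\rm A}\pm f
\]
are convex for all $l$. Letting $l\to\infty$ shows that $f$ is affine. A symmetric affine function on the simplex is constant, so $f=0$, a contradiction. (This argument adapts the use of monotone eigenfunctions for monotone Markov chains, see e.g.\ \cite{DKS}.) We have proved
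\be
\boxed{\;\max_{f,g}\,\Corr\big(f(\operatorname{spec}\rho_{\rm A}),g(\operatorname{spec}\rho_{\rm C})\big)=\theta=b\,\sqrt{\frac{(a^2-1)(c^2-1)}{(a^2b^2-1)(b^2c^2-1)}}\;}
\label{eq:maxcorr}
\ee
The maximum is over all nonconstant square integrable functions, and it is attained by the purities.

\subsection{The correlation of the entropies}

Let $\gamma_X=-\Corr(S_X,P_X)$. In appendix~\ref{app:purity} we show that, whenever $\mu_X\ge2$,
\be
\gamma_X>\sqrt{8/9}.
\label{eq:89}
\ee
Denote standardized variables by a hat, and write $-\hat S_X=\gamma_X\hat P_X+F_X$. The remainder $F_X$ has mean zero, is orthogonal to $\hat P_X$, and has variance $1-\gamma_X^2<1/9$. By eq.~(\ref{eq:slopes}), $F_{\rm A}$ is also orthogonal to $\hat P_{\rm C}$, and $F_{\rm C}$ to $\hat P_{\rm A}$. Therefore
\[
\Corr(S_{\rm A},S_{\rm C})=\theta\,\gamma_{\rm A}\gamma_{\rm C}+\E\,F_{\rm A}F_{\rm C}.
\]
The first term exceeds $8\theta/9$. By eq.~(\ref{eq:maxcorr}), the second is smaller than $\theta/9$ in absolute value. Since $3/4<b\,\theta\le1$, we obtain for all $a,c\ge2$ and $b\ge1$
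\be
\boxed{\;\frac{7}{12\,b}<\frac79\,\theta<\Corr(S_{\rm A},S_{\rm C})\le\theta\le\frac1b\;}
\label{eq:twosided}
\ee

\section{Discussion}

We first compare our results with those for a single cut.
\begin{itemize}
\item If all $X_i$ are equal, all exponents in eq.~(\ref{eq:chain}) are one. The factor $\mathcal X_{ij}$ is the cross ratio of \cite{vG}, evaluated at $(-z_i,-z_j,t_i,t_j)$.
\item In that case eq.~(\ref{eq:mellin}) equals the finite sum of \cite{vG} for all real $\lambda_i>0$. Appendix~\ref{app:single} verifies this, and so justifies the continuation proposed there.
\item For $b=1$, eq.~(\ref{eq:cov}) is a series representation of the variance (\ref{eq:var}).
\end{itemize}

Next we list some consequences for several cuts.
\begin{itemize}
\item By eq.~(\ref{eq:twosided}), any two fluctuating points of the Page curve are positively correlated. If one qubit is emitted per time step, the correlation between times $\tau$ and $\tau'$ lies between $\frac7{12}2^{-|\tau-\tau'|}$ and $2^{-|\tau-\tau'|}$. This holds before, after and across the Page time, for any number of qubits.

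\item The mutual information is $I({\rm A}{:}{\rm C})=S_{\rm A}+S_{\rm C}-S_{\rm B}$, so
\be
\Var I=\sum_{X={\rm A,B,C}}\Var S_X+2\Cov(S_{\rm A},S_{\rm C})-2\Cov(S_{\rm A},S_{\rm B})-2\Cov(S_{\rm B},S_{\rm C}).
\label{eq:MI}
\ee
Each covariance is given by eq.~(\ref{eq:cov}) with $a,b,c$ permuted. The variance of a conditional entropy follows in the same way.

\item The covariance always lies in $\mathbb Q+\mathbb Q\,\pi^2$, and is obtained in finitely many steps. Indeed, $w_{N,r}$ is a rational function of $N$ with only simple poles, all at integers. (The prefactor has a pole at $N=-1$ only if $r=\mu-1$, and then the bracket has none.) For each of the finitely many pairs $(r,s)$, the summand thus has at most double poles and is summed by partial fractions.

\item For three qubits, $K^N_{00}=N+1$, $K^N_{01}=K^N_{10}=1-N$ and $K^N_{11}=3(N-1)$. Moreover $w_{N,0}=6(3N+5)/(N-1)_5$ and $w_{N,1}=6(N+3)/(N-1)_5$. The $N$th term of the series is $e_N-e_{N+1}$, with $e_N=36(N^2+3N+4)/[(N-1)_4]^2$. The sum is therefore $e_2=7/8$, and
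\be
\Cov(S_{\rm A},S_{\rm C})=\frac{71}{576}-\Psi_1(9),\qquad
\Var I=\frac{\pi^2}6-\frac{284569}{176400}\approx0.0317 .
\ee
The correlation coefficient is about $0.399$, just below the bound $\theta=2/5$.

\item To describe the vicinity of the Page time, fix $b\ge2$ and let $a,c\to\infty$ at fixed ratio. Put $\eta=\mu/\nu$ for each cut, and $u_N(\eta)=\frac1{N(N-1)}-\frac{\eta}{N(N+1)}$. Then
\be
D\,\Cov(S_{\rm A},S_{\rm C})\;\longrightarrow\;\sum_{N\ge2}N\left(\frac{\sqrt{\eta_{\rm A}\eta_{\rm C}}}{b}\right)^{N-1}u_N(\eta_{\rm A})\,u_N(\eta_{\rm C}).
\ee
Term by term, this follows from $w_{N,r}/\nu\to(m/\nu)^Nu_N(\eta)$ and $\sum_{r,s}K^N_{rs}=Nb$. The latter is eq.~(\ref{eq:Kgen}) at $x=y$, $u=v$. For dominated convergence, note that $\sum_{r,s}|K^N_{rs}|=O(N^{2b-1})$ and $0\le w_{N,r}/\nu\le(m)_N/(\nu)_N\le1$. One of the two cuts has $m/\nu\le1/b$. For that cut, $(m)_N/(\nu)_N$ decreases as the dimensions grow, and at fixed dimensions it decays like $N^{-(\nu-m)}$.
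\end{itemize}

Two questions remain open. For more than two cuts, we have not evaluated the integrals in eq.~(\ref{eq:mellin}) further. Also, the method does not cover crossing cuts, such as AB and BC in a system of four parties, because a unitary on one of them changes the spectrum of the other. It would be interesting to know whether the purities attain the maximal correlation in that case too.

\section{Conclusions}

We have extended the exact computation of power moments from one bipartition of a random pure state to any non-crossing family of subsystems. All joint moments, at real exponents, are generated by the rational function (\ref{eq:main}). For two cuts this yields the covariance of the entropies and the variance of the mutual information in all dimensions. A convexity argument shows that no functions of the two spectra are more strongly correlated than the purities, and the entropies always reach more than $7/9$ of this value.

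\appendix

\section{Laguerre coefficients}
\label{app:laguerre}

We use the following standard facts \cite{Szego}:
\begin{gather*}
L^\delta_j(\xi)=[z^j]\,(1+z)^{j+\delta}e^{-z\xi},\qquad
\xi^\delta e^{-\xi}L_j^\delta=\frac1{j!}\,\partial_\xi^j\big(\xi^{j+\delta}e^{-\xi}\big),\qquad
L^{-\alpha}_{j+\alpha}=\frac{j!\,(-\xi)^\alpha}{(j+\alpha)!}\,L_j^\alpha,\\
\xi L^\alpha_j=-(j+1)L^\alpha_{j+1}+(2j+\alpha+1)L^\alpha_j-(j+\alpha)L^\alpha_{j-1}.
\end{gather*}
Here $\delta$ is any integer and $\alpha\ge0$. The $L_j^\alpha$ are orthogonal for the weight $\xi^\alpha e^{-\xi}$, with squared norm $(j+\alpha)!/j!$.

\subsection{The residue}

Let $r<\mu$, and put $\delta=n-m$, $p=m-1-r$ and $l=p+N$. Then $l+\delta\geq0$, and
\[
\frac{(z+t)^l}{(1+z+t)^{l+\delta+1}}=\frac1{(l+\delta)!}\int_0^\infty\xi^{l+\delta}e^{-\xi}\,(-\partial_\xi)^le^{-(z+t)\xi}\,d\xi .
\]
Multiplying by $(1+z)^{p+\delta}$ and taking the coefficient of $z^p$, we find that the residue (\ref{eq:res}) equals
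\[
\frac1{(l+\delta)!}\int_0^\infty\xi^{l+\delta}e^{-\xi}(-\partial_\xi)^l\big[e^{-t\xi}L_p^\delta\big]d\xi
=\frac{l!}{(l+\delta)!}\int_0^\infty e^{-t\xi}L^\delta_pL^\delta_l\,\xi^\delta e^{-\xi}d\xi .
\]
The integrations by parts leave no boundary terms, since $\xi^{l+\delta}$ and $L_p^\delta$ together vanish to order at least $l$ at the origin. For $\delta\ge0$ this is eq.~(\ref{eq:fNr}), with $j=p$. For $\delta=-\alpha<0$ we have $p=j+\alpha$, and the formula for $L^{-\alpha}_{j+\alpha}$ again gives eq.~(\ref{eq:fNr}).

\subsection{Extension to general functions}

Zero eigenvalues only add a constant to $\tr f(W)$. The $\mu$ nonzero eigenvalues $x_p$ form the Laguerre unitary ensemble, whose one-point density gives \cite{HT}
\[
\|f\|^2:=\E\sum_pf(x_p)^2=\sum_{j<\mu}\frac{j!}{(j+\alpha)!}\int_0^\infty f^2\,(L_j^\alpha)^2\,\xi^\alpha e^{-\xi}d\xi .
\]
Since $\Var\tr f(W)\le\mu\|f\|^2$, the left hand side of eq.~(\ref{eq:covfg}) is a continuous bilinear form in these norms.

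For the right hand side, fix $r$ and apply Bessel's inequality to $fL_j^\alpha$. The prefactor $(m-r)_N/(\nu-r)_N$ is $O(N^{m-\nu})$, and the norm of $L^\alpha_{j+N}$ is $O(N^{\alpha/2})$. Hence
\[
\sum_NN^{\,n-m}\,|f_{N,r}|^2\le\text{const}\cdot\|f\|^2 .
\]
The two values of $n-m$ add up to $(b-1)(a+c)\ge2(b-1)$, while $K^N_{rs}=O(N^{b-1})$. By the Cauchy--Schwarz inequality, the series converges absolutely and is also a continuous bilinear form.

The two forms agree on exponentials $e^{-t\xi}$ with small $t>0$. These span a dense subspace, because a function orthogonal to all of them has a vanishing Laplace transform with respect to the one-point density. This proves eq.~(\ref{eq:covfg}).

\subsection{Powers and logarithms}

Rodrigues' formula gives $\int_0^\infty\xi^{p+\alpha}e^{-\xi}L^\alpha_l\,d\xi=\Gamma(p+\alpha+1)(-p)_l/l!$ for real $p>-1$. Expanding $L_j^\alpha$ in monomials, we get
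\[
\frac{j!}{(j+\alpha)!}\int_0^\infty\xi^{\lambda+\alpha}e^{-\xi}L_j^\alpha L^\alpha_{j+N}\,d\xi
=\sum_{i=0}^j(-1)^i\binom ji\frac{\Gamma(i+\lambda+\alpha+1)\,(-i-\lambda)_{j+N}}{(i+\alpha)!\,(j+N)!}.
\]
This makes eq.~(\ref{eq:covfg}) explicit for real powers. For $N\ge1$, the derivative at $\lambda=0$ is
\[
-\frac{j!}{(j+N)!}\sum_{i=0}^j\frac{(j+N-1-i)!}{(j-i)!}=-\frac1N .
\]
That is the value for $\log\xi$. By the three-term recurrence, the value for $\xi\log\xi$ and $N\ge2$ is
\[
\frac{j+\alpha+1}{N-1}-\frac{2j+\alpha+1}{N}+\frac j{N+1}=\frac{j+\alpha+1}{N(N-1)}-\frac j{N(N+1)},
\]
which proves eq.~(\ref{eq:w}).

\section{Entropy versus purity}
\label{app:purity}

Let $2\le m\le n$. We apply eq.~(\ref{eq:covfg}) with $b=1$ and $g=\xi^2$. On the side of dimension $n$, the recurrence gives $g_{2,r}=(n-r)_2$, and $g_{N,r}=0$ for $N\ge3$. Thus
\[
\Cov(T,\tr W^2)=\sum_{r=0}^1(m-r)_2\Big[\frac{n-r}2-\frac{m-1-r}6\Big]=m^2n-\frac{m(m^2-1)}3 .
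\]
The same calculation for dimensions $(1,D)$ gives $\Cov(Q,R^2)=D$. By eq.~(\ref{eq:T}), the left hand side therefore equals $D\,\E P-(D)_3\Cov(S,P)$. Using $\E P=(m+n)/(D+1)$ and the known variance of the purity \cite{SC}, we have
\[
\Cov(S,P)=-\frac{(m^2-1)(3n^2-D-1)}{3n(D+1)^2(D+2)},\qquad
\Var P=\frac{2(m^2-1)(n^2-1)}{(D+1)^2(D+2)(D+3)}.
\]
In particular $\gamma>0$, and eq.~(\ref{eq:89}) is equivalent to $(D+1)\Var S<V$, where
\[
V=\frac{(m^2-1)(D+3)}{16(D+1)(D+2)}\cdot\frac{(3-\eta-n^{-2})^2}{1-n^{-2}},\qquad \eta=\frac mn .
\]
Because $3-\eta\ge2$, the last fraction is at least $(3-\eta)^2\ge4(2-\eta)$. Hence
\[
V\ge V_0-\frac{2V_0}{(D+1)(D+2)},\qquad V_0=\frac{(m^2-1)(2-\eta)}{4D}.
\]

Next, insert into eq.~(\ref{eq:var}) the standard bounds
$\frac1x+\frac1{2x^2}<\Psi_1(x)<\frac1x+\frac1{2x^2}+\frac1{6x^3}$. We use the lower one at $x=D+1$, and the upper one in $\Psi_1(n+1)=\Psi_1(n)-n^{-2}$. This gives
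\begin{align*}
(D+1)\Var S&<\frac\eta2-\frac{\eta^2}4-\frac1{4n^2}+\frac{1+\eta}{6n^2}-\frac1{2(D+1)}\\
&=V_0-\frac{2-\eta}{6n^2}+\frac1{2D(D+1)} .
\end{align*}
It is therefore enough to show that
\[
\frac1{2D(D+1)}+\frac{(m^2-1)(2-\eta)}{2D(D+1)(D+2)}\le\frac{2-\eta}{6n^2}.
\]
Multiply by $2n^2/(2-\eta)$, and use $n^2=D^2/m^2$ and $2-\eta\ge1$. The right hand side becomes $1/3$. The left hand side is at most
\[
\frac D{m^2(D+2)}+\frac D{(D+1)(D+2)}\le\frac{D(D+5)}{4(D+1)(D+2)}<\frac13,
\]
where the last step is $D^2-3D+8>0$. This proves eq.~(\ref{eq:89}). The constant is optimal: for $m=n\to\infty$, both $V$ and $(D+1)\Var S$ tend to $1/4$.

\section{A single cut at real exponents}
\label{app:single}

Let $m\le n$. The eigenvalues $x_p$ of $W$ have density proportional to $\prod_{p<q}(x_p-x_q)^2\prod_px_p^\alpha e^{-x_p}$. Andr\'eief's identity gives
\[
\E\prod_p\Big(1+\sum_i\epsilon_ix_p^{\lambda_i}\Big)=\frac{\det\big(H(0)+\sum_i\epsilon_iH(\lambda_i)\big)}{\det H(0)},\qquad H(\lambda)_{jl}=\Gamma(\alpha+j+\lambda+l+1),
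\]
with $0\le j,l<m$. The ratio $H(\lambda)_{jl}/\Gamma(\alpha+j+\lambda+1)$ is a polynomial in $j+\lambda$ of degree less than $m$. Lagrange interpolation at $0,\dots,m-1$ yields $H(\lambda)=M(\lambda)H(0)$, where
\[
M(\lambda)_{jl}=\frac{\Gamma(\alpha+j+\lambda+1)}{\Gamma(\alpha+l+1)}\prod_{p\ne l}\frac{j+\lambda-p}{l-p}.
\]
The coefficient of $\epsilon_1\cdots\epsilon_k$ in $\det(1+\sum_i\epsilon_iM(\lambda_i))$ is $\sum_{j_1,\dots,j_k}\det[M(\lambda_i)_{j_ij_l}]_{i,l}$. Up to row and column factors, each term is the Cauchy determinant $\det[1/(j_i+\lambda_i-j_l)]$. Evaluating it, with $j_i=m-1-r_i$, we find
\begin{multline*}
\E\sum_{p_i\text{ distinct}}\prod_ix_{p_i}^{\lambda_i}
=\sum_{r_1,\dots,r_k=0}^{m-1}\ \prod_i\frac{(-1)^{r_i}(m-r_i)_{\lambda_i}(n-r_i)_{\lambda_i}}{\lambda_i\,\Gamma(\lambda_i-r_i)\,r_i!}\\
\times\prod_{i<l}\frac{(r_l-r_i)(\lambda_l-\lambda_i-r_l+r_i)}{(\lambda_i-r_i+r_l)(\lambda_l-r_l+r_i)} .
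\end{multline*}
This holds for non-integer $\lambda_i>0$, and by continuity at the integers. The right hand side is the quantity $\tilde Z_\lambda$ of \cite{vG}. Sorting the terms of $\prod_i\tr W^{\lambda_i}$ according to which eigenvalue labels coincide gives the sum over set partitions stated there.

\end{document}
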